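\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\V}{V}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}
\title[Associated primes of local cohomology]{Associated primes of local cohomology over Noetherian complete local rings}
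\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a Noetherian complete local ring $R$, let $i\geq2$, and let $s$ be the largest dimension of the support of a module $H^j_I(R)$ with $j\geq i$. We show that if $s\geq4$, then $H^i_I(M)$ has infinitely many associated primes of dimension $s-3$ for some finitely generated $R$-module $M$. If $R$ is regular and contains a field, we also show that, for every finitely generated $M$, only finitely many associated primes of $H^i_I(M)$ have dimension greater than $s-3$. Hence, over such a ring, Huneke's conjecture on associated primes holds for $I$ in degree $i$, for all finitely generated modules, if and only if $s\leq3$.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $R$ is a commutative Noetherian ring and $I$ is an ideal of $R$. We write $H^i_I(M)$ for the $i$th local cohomology module of an $R$-module $M$; see \cite{BS} for background. By the {\it dimension of a prime ideal} $\p$ we mean $\dim R/\p$.

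The following conjecture appears in Huneke's list of problems \cite{Hu}.\medskip

{\bf Conjecture:} {\it If $R$ is local and $M$ is finitely generated, then $\Ass_RH^i_I(M)$ is finite for all $i$.}\medskip

This is true when $M=R$ is regular and contains a field, by Huneke and Sharp \cite{HS} and Lyubeznik \cite{Ly1}. For arbitrary $M$ it is true when $\dim R\leq3$, when $R$ is regular of dimension $4$ (both by Marley \cite{Mar}), and when $\dim R/I\leq2$ \cite{BN}. Singh \cite{Si} found a counterexample over a non-local ring, and Katzman \cite{Ka} found a local one. After a change of variables and completion, it reads as follows.\medskip

{\bf Katzman's example:} {\it Let $k$ be a field, $R=k[[x,y,u,v,a,b]]$ and $f=(xu+yv)(axu+byv)$. Then $\Ass_RH^2_{(x,y)}(R/fR)$ is infinite.}\medskip

Singh and Swanson \cite{SS} gave further examples. Recently Ma \cite{Ma} gave one in which $M=R$ is a ramified regular local ring, and Bhatt and Ma \cite{BM} showed that even the minimal primes can be infinite in number. In each of these examples the ideal is specially chosen.

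Katzman's example is modelled on Hartshorne's \cite{Ha}, in which the equation $xu+yv$ produces an infinite dimensional socle; see \cite{MV,HeS} for extensions. Bahmanpour \cite{Ba} transported Hartshorne's equation into other complete local rings. In this way he determined the ideals $I$ of such a ring for which $H^i_I(M)$ is $I$-cofinite for all $i$ and all finitely generated $M$. We study the corresponding problem for Huneke's conjecture, one degree at a time.\medskip

{\bf Question:} {\it Given $R$ and $i$, for which ideals $I$ is $\Ass_RH^i_I(M)$ finite for every finitely generated $R$-module $M$?}\medskip

Let $\mathscr A_i(R)$ be the class of these ideals. It contains every ideal when $i\leq1$ \cite[Proposition 1.1]{Mar}, so we take $i\geq2$. Put
$$s_i(I,R):=\sup\{\dim R/\p\ :\ \p\in\Supp H^j_I(R)\text{ for some }j\geq i\}.$$
In section 2 we show that the phenomena found by Katzman and Hartshorne occur for every ideal for which this number is not small. There is no hypothesis on the singularities or the characteristic of $R$, nor on the height or the number of generators of $I$.\medskip

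{\bf Theorem 1.} {\it Let $R$ be a complete local ring, $i\geq2$ and $s=s_i(I,R)$.
\begin{enumerate}[\upshape (i)]
\item If $s\geq4$, there is a finitely generated $R$-module $M$ such that $H^i_I(M)$ has infinitely many associated primes of dimension $s-3$.
\item If $s\geq3$, there are a cyclic $R$-module $M$ and a prime $Q$ of dimension $s-2$ such that $H^i_I(M)_Q$ has infinite dimensional socle.
\end{enumerate}}

In section 3 we prove a matching finiteness theorem. The module $M$ in it is arbitrary, so $H^i_I(M)$ need not carry an action of differential operators or of Frobenius. Also, $\dim R/I$ may be much larger than $s$.\medskip

{\bf Theorem 2.} {\it Let $R$ be a regular local ring containing a field, $i\geq2$, $s=s_i(I,R)$, and let $M$ be a finitely generated $R$-module. Then $H^i_I(M)$ has only finitely many associated primes of dimension at least $s-2$. Moreover, $H^i_I(M)_Q$ has finite dimensional socle for each prime $Q$ of dimension at least $s-1$.}\medskip

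Together the two theorems answer the Question for power series rings over a field.\medskip

{\bf Corollary.} {\it Let $R$ be a regular complete local ring containing a field. Then, for each $i\geq2$,
$$\mathscr A_i(R)=\{I\ :\ s_i(I,R)\leq3\}.$$
In particular, $I$ belongs to $\mathscr A_i(R)$ for all $i$ if and only if $\Rad(I)=fR\cap J$ for some $f\in R$ and some ideal $J$ with $\dim R/J\leq3$.}\medskip

Over a singular complete local ring the condition $s_i(I,R)\leq3$ remains necessary, by Theorem 1. It is no longer sufficient: in Katzman's five-dimensional ring $R/fR$ the ideal $(x,y)$ is a prime of height one, so $s_2\leq3$ there. We do not settle the Question for such rings when $s_i(I,R)\leq3$.

We write $\cd(I,M)=\sup\{j:H^j_I(M)\neq0\}$, $\V(I)$ for the set of primes containing $I$, and $k(\p)$ for the residue field at $\p$. The supremum of the empty set is $-\infty$. A statement holds {\it near} a prime $P$ if it holds after inverting a suitable element outside $P$.

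\section{The examples of Hartshorne and Katzman for arbitrary ideals}

This section is devoted to Theorem 2.6, which is Theorem 1. We first find two elements of $I$ that can play the roles of Hartshorne's $x$ and $y$. Next we build a module over a polynomial ring from the two factors of Katzman's polynomial; the use of roots of unity here is his idea. Finally we replace the indeterminates by elements of $R$.

Two facts on cohomological dimension will be needed.

\begin{lem}
{\rm (See \cite[Theorem 2.2]{DNT})} If $M$ and $N$ are finitely generated and $\Supp M\subseteq\Supp N$, then $\cd(I,M)\leq\cd(I,N)$.\qed
\end{lem}

Thus $\cd(I,M)$ is the maximum of $\cd(I,R/\q)$ over the minimal primes $\q$ of $M$. Recall also that if $\cd(I,R)\leq c$, then $H^c_I(M)\cong M\otimes_RH^c_I(R)$ for every $R$-module $M$.

\begin{lem}
If $R$ is a domain and $0\neq y\in I$, then $\cd(I,R)\leq\cd(I,R/yR)+1$.
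\end{lem}
\begin{proof}
If $H^{j-1}_I(R/yR)=0$, then $y$ acts injectively on the $y$-power torsion module $H^j_I(R)$, which is therefore zero.
\end{proof}

Let $H$ be a module over a ring $A$, let $x,y\in A$, and let $U,V$ be indeterminates. Put $\ell=xU+yV$. Let $K=\bigoplus K_n$ be the kernel of $\ell$ on $H[U,V]$, and let $N=\bigoplus N_n$ be $H[U,V]/\ell H[U,V]$. We call $n\geq1$ {\it critical} for $(x,y;H)$ if $K_n\neq UK_{n-1}+VK_{n-1}$. Then
\begin{equation}\label{crit}
n\text{ is critical}\iff N_{n-1}\text{ has a nonzero element killed by $U$ and $V$.}
\end{equation}
To see this, consider triples $F,G,G'\in H[U,V]_{n-1}$ with $UF=\ell G$ and $VF=\ell G'$. Each element of $N_{n-1}$ killed by $U$ and $V$ is the class of such an $F$, and the elements of $K_n$ are precisely the resulting elements $VG-UG'$. By exactness of the Koszul complex of $U,V$ on $H[U,V]$, the conditions $F\in\ell H[U,V]$ and $VG-UG'\in UK_{n-1}+VK_{n-1}$ are both equivalent to the existence of $G''$ with $G-UG''\in K$ and $G'-VG''\in K$.

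The next proposition is the heart of Theorem 2.6.

\begin{prop}
Let $A$ be a Noetherian local domain with uncountable residue field, $I$ an ideal of $A$, and $i\geq2$. Assume that $\cd(I,A)\geq i$ and that $\cd(I,A/gA)<i$ for all $0\neq g\in A$. Then $\cd(I,A)=i$, and there are $x,y\in I$ such that infinitely many integers are critical for $(x,y;H^i_I(A))$.
\end{prop}
\begin{proof}
Lemma 2.2 gives $\cd(I,A)=i$. Put $H=H^i_I(A)$. Then $H\neq0$, and $gH=H$ for all $g\neq0$. Suppose that every pair $x,y\in I$ has only finitely many critical integers. Let us say that a nonzero element $z$ of an ideal $J$ {\it controls} $J$ if there is $0\neq g\in A$ with
$$gJ^n(0:_Hz^n)=0\quad\text{for all }n\geq0.$$

Step 1. {\it For nonzero $x,y\in I$, some element controls $(x,y)$.}

By \eqref{crit} there is $r$ such that no associated prime of the $A[U,V]$-module $N_{\geq r}$ contains both $U$ and $V$. For each associated prime, the elements $\tau\in A$ for which it contains $U+\tau V$ therefore lie in a single residue class. As $N_{\geq r}$ is countably generated, it has only countably many associated primes. Hence we can choose $\tau\in A$ so that $U'=U+\tau V$ acts injectively on $N_{\geq r}$ and $z=y-\tau x\neq0$. Note that $\ell=xU'+zV$.

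Let $h\in H$ satisfy $z^ah=0$. In $N$ we have $x^aU'^ah=(-zV)^ah=0$. By the injectivity of $U'$ it follows that $x^aU'^rh=0$ in $N$. The substitution $U'\mapsto z$, $V\mapsto-x$ induces an $A$-linear map $N\to H$, so $z^rx^ah=0$.

Now let $z^nh=0$ and $a+b=n$. Applying the last paragraph to $z^bh$, we get $z^rx^az^bh=0$. So $z$ controls $(x,z)=(x,y)$, with $g=z^r$.

Step 2. {\it Some element controls $I$.}

Suppose that $x$ controls $J\subseteq I$, with multiplier $g$, and let $0\neq y\in I$. Let $z$ control $(x,y)$, with multiplier $g'$. If $z^nh=0$ and $a+b=n$, then $g'y^bh$ is killed by $x^a$, hence by $gJ^a$. Thus $z$ controls $J+yA$, with multiplier $gg'$. The claim follows by induction on the number of generators of $I$.

Step 3. Let $z$ control $I$, with multiplier $g$, and let $n\geq1$. The module $(0:_Hz^n)$ is a quotient of $H^{i-1}_I(A/z^nA)$. Since $\cd(I,A/z^nA)\leq i-1$ and $i-1\geq1$, we have
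$$H^{i-1}_I(A/z^nA)\otimes_AA/I\cong H^{i-1}_I(A/I)=0.$$
Therefore $(0:_Hz^n)=I^n(0:_Hz^n)$, and this module is killed by $g$. But $H$ is the union of the modules $(0:_Hz^n)$. So $H=gH=0$, a contradiction.
\end{proof}

\begin{lem}
Let $(A,\n,k)$ be a Noetherian local ring, $H$ an $\n$-torsion module, and $n$ a critical integer for $(x,y;H)$. Let $S=A[U,V,t^{\pm1}]$ and $c\in\{0,1\}$. Let $M_c$ be the $S$-module with generators $e_1,\dots,e_4$ and relations
$$(xU+yV)e_1+e_3+e_4=(xU+tyV)e_2+e_3+t^ce_4=Ve_3=Ue_4=0.$$
Then $M_c\otimes_AH$ has a submodule isomorphic to $S/(\n,U,V,t^{n+c}-1)$.
\end{lem}
\begin{proof}
Put $H_S=H\otimes_AS$. The kernel of $\ell$ on $H_S$ is $K[t^{\pm1}]$, and the kernel of $xU+tyV$ is obtained from it by the substitution $V\mapsto tV$. Let $B$ be the submodule $H_Se_3+H_Se_4$ of $M_c\otimes_AH$. It is the quotient of $H_S/VH_S\oplus H_S/UH_S$ by the pairs $(\kappa+\kappa',\kappa+t^c\kappa')$, where $\kappa$ and $\kappa'$ run through the two kernels. So $B$ is graded by the degree in $U,V$, and
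$$B_n=H[t^{\pm1}]^2\big/\big\{(h_0+h'_0,\ h_n+t^{n+c}h'_n)\big\},$$
where $\sum h_jU^{n-j}V^j$ and $\sum h'_jU^{n-j}V^j$ run through $K_n[t^{\pm1}]$.

Let $W\subseteq H$ consist of the last coefficients $h_n$ of the elements of $K_n$, and let $W_0$ consist of those which come from elements with $h_0=0$. If $W=W_0$, then each element of $K_n$ is the sum of one with $h_0=0$ and one with $h_n=0$. These lie in $VK_{n-1}$ and $UK_{n-1}$ respectively. Since $n$ is critical, we conclude that $W\neq W_0$.

By the description of $B_n$, a pair $(0,w)$ vanishes in $B_n$ if and only if
$$w\in W_0[t^{\pm1}]+(t^{n+c}-1)W[t^{\pm1}].$$
So the pairs $(0,w)$ with $w\in W[t^{\pm1}]$ form a copy of $(W/W_0)[t^{\pm1}]/(t^{n+c}-1)$. They are killed by $U$, as $Ue_4=0$. They are also killed by $V$, because for $\kappa\in K_n$ the element $V\kappa\in K_{n+1}$ has first coefficient $0$ and last coefficient $h_n$. Finally, the nonzero $\n$-torsion module $W/W_0$ contains a copy of $k$.
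\end{proof}

To dispose of the indeterminates we use the Baire argument behind countable prime avoidance \cite{Bu}. For a local ring $(R,\m)$, call an $R$-linear map {\it injective off $\m$} if its localization at every prime $\q\neq\m$ of $R$ is injective.

\begin{lem}
Let $(R,\m)$ be a complete local ring, $S=R[Z_1,\dots,Z_r]$, and $\p$ a prime of $R$ of dimension at least $r$. Let $M$ be a finitely generated $S$-module, and let $\varphi_\nu\colon E_\nu\to H^i_I(M)$ be countably many $S$-linear maps which are injective off $\m$. Then there are $z_1,\dots,z_r\in\m$, forming part of a system of parameters of $R/\p$, such that the induced maps
$$E_\nu/\mathfrak zE_\nu\longrightarrow H^i_I(M/\mathfrak zM),\qquad\mathfrak z=(Z_1-z_1,\dots,Z_r-z_r),$$
are injective off $\m$.
\end{lem}
\begin{proof}
We specialize one indeterminate $Z$ at a time. Let $\Sigma$ be the set of primes of $S$ which do not contain $\m$ and are associated to $M$ or to the cokernel of some $\varphi_\nu$. It is countable, since $H^i_I(M)$ is countably generated.

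For $\mathfrak P\in\Sigma$, the set $\{z\in\m:Z-z\in\mathfrak P\}$ is empty or a coset of the non-maximal prime $\mathfrak P\cap R$. So it is closed and nowhere dense in the complete metric space $\m$. By Baire's theorem some $z\in\m$ lies outside all these sets, and also outside the finitely many non-maximal primes which the next parameter of $R/\p$ has to avoid.

For $\q\neq\m$, the element $Z-z$ acts injectively on $M_\q$ and on the cokernel of $(\varphi_\nu)_\q$. Hence both maps in
$$E_\nu/(Z-z)E_\nu\to H^i_I(M)/(Z-z)H^i_I(M)\to H^i_I(M/(Z-z)M)$$
are injective off $\m$.
\end{proof}

We can now prove the first of our two theorems.

\begin{thm}
Let $(R,\m)$ be a complete local ring, $i\geq2$ and $s=s_i(I,R)$.
\begin{enumerate}[\upshape (i)]
\item If $s\geq4$, there is an $R$-module $M$, generated by four elements, such that $H^i_I(M)$ has infinitely many associated primes of dimension $s-3$.
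\item If $s\geq3$, there are a cyclic $R$-module $M$ and a prime $Q$ of dimension $s-2$ such that $H^i_I(M)_Q$ has infinite dimensional socle.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a prime $\p$ of dimension $s$ with $\cd(IR_\p,R_\p)\geq i$. Let $\q\subseteq\p$ be a prime which is maximal subject to $\cd(IR_\p,(R/\q)_\p)\geq i$. By Lemma 2.1, replacing $R$ by $R/\q$ does not change $s$. So we may assume that $\q=0$.

The field $k(\p)$ is uncountable, as $R/\p$ is complete of positive dimension. Hence $A=R_\p$ satisfies the hypotheses of Proposition 2.3. By the definition of $s$, the module $H=H^i_I(A)$ is $\p A$-torsion. After clearing denominators, we obtain $x,y\in I$ such that infinitely many integers are critical for $(x,y;H)$.

(i) Of two consecutive integers, at least one is a unit of $R$. So we can choose $c\in\{0,1\}$ such that the set
$$\Omega=\{n+c\ :\ n\text{ is critical and $n+c$ is a unit of }R\}$$
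is infinite. Let $S=R[U,V,T_1,T_2]$, and let $\widetilde M$ be the $S$-module with generators $e_1,\dots,e_4$ and relations
\begin{gather*}
(xU+yV)e_1+e_3+e_4=0,\qquad Ve_3=Ue_4=0,\\
(xUT_2+yVT_1)e_2+T_2^ce_3+T_1^ce_4=0.
\end{gather*}
Invert $R\setminus\p$, $T_1$ and $T_2$, and put $t=T_1/T_2$. Then $\widetilde M$ becomes $M_c[T_2^{\pm1}]$, after rescaling $e_2$. Since $\cd(IA,A)=i$, the module $H^i_I(\widetilde M)$ becomes $(M_c\otimes_AH)[T_2^{\pm1}]$.

Let $\Phi_m(T_1,T_2)$ be the homogenized $m$th cyclotomic polynomial. By Lemma 2.4, for each $m\in\Omega$ there is $\mathfrak P_m\in\Ass_SH^i_I(\widetilde M)$ which contains $(\p,U,V)$ and corresponds to an irreducible factor of $\Phi_m$ over $k(\p)$. Its image in $(R/\p)[T_1,T_2]$ is a prime of height one which contains $\Phi_m$ and lies in $(T_1,T_2)$.

Apply Lemma 2.5 to the embeddings $S/\mathfrak P_m\to H^i_I(\widetilde M)$. We get elements $u,v,a,b\in\m$ forming part of a system of parameters of $R/\p$. Put
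$$\mathfrak z=(U-u,V-v,T_1-a,T_2-b),\quad M=\widetilde M/\mathfrak z\widetilde M,\quad R_m=S/(\mathfrak P_m+\mathfrak z).$$
The maps $R_m\to H^i_I(M)$ are injective off $\m$.

The ring $R_m$ is a quotient of $R/(\p,u,v,\Phi_m(a,b))$. As $\Phi_m(a,b)$ is congruent to a power of $a$ modulo $b$, we have $\dim R_m\leq s-3$. On the other hand $R$ is universally catenary, so $S/\mathfrak P_m$ has dimension $s+1$ at the maximal ideal $(\m,U,V,T_1,T_2)$. This ideal contains $\mathfrak z$, whence $\dim R_m\geq s-3$. Thus the $R$-module $R_m$ has a minimal prime $Q_m$ of dimension $s-3\geq1$, and $Q_m\in\Ass_RH^i_I(M)$.

If $b\in Q_m$, then $a\in Q_m$, which would force $\dim R/Q_m\leq s-4$. So $a/b$ is a root of the $m$th cyclotomic polynomial in $k(Q_m)$. Since $m$ is a unit, this root has order exactly $m$. Therefore the primes $Q_m$, for $m\in\Omega$, are distinct.

(ii) Let $S=R[U,V]$ and $\widetilde M=S/(xU+yV)$. Then $H^i_I(\widetilde M)\otimes_RA=N$. By \eqref{crit}, the socle of $H^i_I(\widetilde M)$ at the prime $(\p,U,V)$ is infinite dimensional. Hence $H^i_I(\widetilde M)$ contains an infinite direct sum of copies of $S/(\p,U,V)$.

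By Lemma 2.5 there are $u,v\in\m$, part of a system of parameters of $R/\p$, and a map from an infinite direct sum of copies of $R/(\p,u,v)$ to $H^i_I(R/(xu+yv))$ which is injective off $\m$. Take for $Q$ a minimal prime of $(\p,u,v)$ of dimension $s-2\geq1$.
\end{proof}

\section{A characterization of $\mathscr A_i(R)$ over regular complete local rings}

Our aim here is Theorem 3.5, which is Theorem 2. It rests on Proposition 3.4, for which we prepare three lemmas. The first says that the vanishing given by the Lichtenbaum--Hartshorne theorem persists on a neighbourhood.

\begin{lem}
Let $S$ be a Noetherian ring, $J$ an ideal, $P$ a prime, $N$ a finitely generated $S$-module and $d\geq0$. Then $\cd(J,N)<d$ near $P$ in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $\dim N_P<d$;
\item $S$ is excellent and contains a field, $\dim(S/J)_P\leq1$, $\dim N_P\leq d$ and $H^d_J(N)_P=0$.
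\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $J\subseteq P$ and $N_P\neq0$.

(i) Modulo the annihilator of $N$, the ideal $J$ is generated up to radical by $\dim N_P$ elements at $P$, hence also near $P$.

(ii) We use induction on $d$. By Lemma 2.1 we may assume that $N=S$ is a domain. The normalization of $S$ is finite, so it induces a closed map of spectra, and by Lemma 2.1 it does not change cohomological dimensions. Treating each prime over $P$ in turn, we may therefore assume that $S$ is normal. By (i) we may assume that $\dim S_P=d$.

The cases $d\leq1$ are trivial. If $d=2$, then $\Spec S_P\setminus\V(J)$ is affine by Serre's criterion, and affineness spreads out to a neighbourhood of $P$.

Let $d\geq3$, and let $\widehat S$ be the completion of $S_P$, which is a normal domain. By Flenner's local Bertini theorem \cite[Satz 2.1]{Fl}, there is $0\neq y\in J$ such that $y\notin\q^{(2)}$ for all primes $\q\subseteq P$ not containing $J$, and $y$ can be chosen outside finitely many such primes. We choose it outside those of height two at which $S$ is singular. As $S_P$ has regular formal fibres, $\widehat S/y\widehat S$ is then regular at every height two prime of $\widehat S$ which contains $y$ but not $J$.

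We claim that $\dim\widehat S/(J\widehat S+\mathfrak r)>0$ for each minimal prime $\mathfrak r$ of $y\widehat S$. If there is only one such prime, this holds because $H^d_J(S)_P=0$ prevents $JS_P$ from being primary to the maximal ideal. Otherwise, by Grothendieck's connectedness theorem \cite[XIII, 2.1]{Gr}, $\mathfrak r$ and a second minimal prime of $y\widehat S$ lie in a common prime of height two. The ring $\widehat S/y\widehat S$ is singular there, so that prime contains $J$. It is not maximal, since $d\geq3$. This proves the claim.

The Lichtenbaum--Hartshorne theorem now gives $H^{d-1}_J(S/yS)_P=0$. By induction, $\cd(J,S/yS)<d-1$ near $P$, and Lemma 2.2 finishes the proof.
\end{proof}

The next lemma is a form of generic local duality; compare \cite{Sm}.

\begin{lem}
Let $P$ be a prime of height $n$ in a Noetherian ring $S$, with $S_P$ regular, and let $E=H^n_P(S)$. If $G$ is a bounded complex of finitely generated $S$-modules, then the natural maps $H_a(\Hom(G,E))\to\Hom(H^a(G),E)$ are bijective near $P$.
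\end{lem}
\begin{proof}
It suffices to show, for each finitely generated $N$, that near $P$ we have $\Ext^j(N,E)=0$ for all $j>0$. Near $P$, the module $N$ has finite projective dimension and $P$ is generated by a regular sequence. Thus $\RHom(N,E)=\RG_P\RHom(N,S)[n]$. Since $\dim\Ext^e(N,S)_P\leq n-e$, Lemma 3.1(i) shows that near $P$ we have $H^a_P(\Ext^e(N,S))=0$ whenever $a+e>n$.
\end{proof}

Until the end of Proposition 3.4, let $R=k[[t_1,\dots,t_d]]$ with $k$ algebraically closed. Let $\mathscr L$ be the category of holonomic $D$-modules if $\operatorname{char}k=0$, and of $F$-finite $F$-modules if $\operatorname{char}k=p>0$. By \cite{Ly1,Ly2}, it is abelian, contains $R$, and is closed under localization at an element. Its objects have finitely many associated primes and finite Bass numbers. The following lemma is in the spirit of the generic freeness theorems of \cite{CS}.

\begin{lem}
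Let $R'$ be an \'etale $R$-algebra and $\q$ a prime of $R'$ of height $h$. Let $X$ be a $\q$-torsion $D$-submodule, respectively $F$-submodule, of the base change to $R'$ of an object of $\mathscr L$. Then, near $\q$, the $R'$-module $X$ is a finite direct sum of copies of $H^h_\q(R')$.
\end{lem}
\begin{proof}
We may assume that $\q$ is generated by a regular sequence $x_1,\dots,x_h$. Put $\q_n=(x_1^n,\dots,x_h^n)$ and $W=(0:_X\q)$. Then $W_\q$ has finite dimension $w$ over $k(\q)$. Choose a finitely generated $W_0\subseteq W$ with $(W_0)_\q=W_\q$.

It is enough to find a neighbourhood of $\q$ on which $(0:_X\q_n)$ is free of rank $w$ over $R'/\q_n$ for infinitely many $n$. Indeed, bases can then be lifted successively so as to correspond under multiplication by powers of $x_1\cdots x_h$. This identifies $X$ with $\varinjlim(R'/\q_n)^w=H^h_\q(R')^w$.

Case 1. Let $\operatorname{char}k=0$. By the Jacobian criterion, near $\q$ we can extend $x_1,\dots,x_h$ to coordinates $x_1,\dots,x_d$ with dual derivations $\partial_1,\dots,\partial_d$. Kashiwara's lemma gives $X=\bigoplus_{\alpha\in\mathbb N^h}\partial^\alpha W$. As $X$ is a finitely generated $D$-module, we may enlarge $W_0$ so that it generates $X$. Near $\q$, the module $W_0$ is free over $R'/\q$ and stable under $\partial_{h+1},\dots,\partial_d$. Then $X=\sum_\alpha\partial^\alpha W_0$, so $W=W_0$. Now $(0:_X\q_n)$ is free over $k[x_1,\dots,x_h]/(x_1^n,\dots,x_h^n)$, and its reduction modulo $\q$ is isomorphic to $W$. Hence it is free of rank $w$ over $R'/\q_n$.

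Case 2. Let $\operatorname{char}k=p$, and identify $X$ with its Frobenius pull-back $F^*X$. There is a finitely generated $X_0\subseteq F^*X_0$ with $X=\bigcup_eF^{e*}X_0$ \cite{Ly2}. By flatness, $F^{e*}W=(0:_X\q_{p^e})$. So the following hold at $\q$, and hence near $\q$: the module $W_0$ is free over $R'/\q$, it equals $(0:_{F^*W_0}\q)$, and $X_0\subseteq F^{e*}W_0$ for some $e$. Consequently the modules $F^{e*}W_0$ form an ascending chain with union $X$, and $F^{e*}W_0$ is the annihilator of $\q_{p^e}$ in the next term. Therefore $(0:_X\q_{p^e})=F^{e*}W_0\cong(R'/\q_{p^e})^w$.
\end{proof}

\begin{prop}
Let $i\geq2$, let $M$ be a finitely generated $R$-module, and put $L=H^i_I(M)$. Let $P$ be a prime of dimension at least $s_i(I,R)-1$. Then $L_P$ has finite dimensional socle, and there is $g\notin P$ which lies in every associated prime of $L$ that properly contains $P$.
\end{prop}
\begin{proof}
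Let $C$ be the canonical truncation $\tau_{\geq i}$ of the \v Cech complex of $R$ on generators of $I$. It is a bounded complex in $\mathscr L$. The discarded part lies in degrees less than $i$, so $L=H^i(M\otimes^{\mathbf L}C)$. The support $Z$ of the cohomology of $C$ is closed, of dimension $s_i(I,R)$. We may assume that $P\in Z$. Put $n=\height P$. Each prime of $Z$ properly contained in $P$ is minimal in $Z$ and has height $n-1$. Choose $f\in P$ outside these primes.

Consider the triangle
$$C_f[-1]\xrightarrow{\ \delta\ }\RG_{(f)}C\longrightarrow C\longrightarrow C_f.$$
Put $Y^j=H^{j-1}(C)_f$ and $X^j=H^j(\RG_{(f)}C)$. The induced maps $\delta^j\colon Y^j\to X^j$ are morphisms of $\mathscr L$, and
\begin{equation}\label{coker}
\Gamma_{(f)}(L)=\operatorname{Coker}H^i(M\otimes^{\mathbf L}\delta).
\end{equation}
Both assertions concern only this submodule of $L$.

Step 1. {\it Separating branches.}

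Put $N_a=\Ext^a_R(M,R)$. The finitely many minimal primes of an ideal in the strict henselization of $R_P$ are defined over an \'etale neighbourhood. Hence there is an \'etale $R$-algebra $R'$, with $PR'$ prime, for which the following hold. We keep the same letters for the objects obtained by base change.
\begin{enumerate}[\upshape (a)]
\item If $J_1,\dots,J_r$ are the primes of $Z$ properly contained in $P$, then each $(R'/J_b)_P$ is geometrically unibranch. (Possibly $r=0$.)
\item If $\q\subseteq P$ is associated to some $N_a$, then $(R'/\q)_P$ is unibranch. By excellence, its completion is a domain.
\end{enumerate}
We shall shrink $\Spec R'$ around $P$ finitely many times. First we arrange that $P$ is generated by a regular sequence, that $Z=\V(P)\cup\bigcup_b\V(J_b)$ and $Z\cap\V(f)=\V(P)$, and that the $\V(J_b)$ are disjoint outside $\V(P)$. Then $X^j$ is $P$-torsion, and $Y^j$ is the direct sum of the modules $Y^j_b=\Gamma_{J_b}(Y^j)$. Put
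$$E=H^n_P(R'),\qquad F_b=H^{n-1}_{J_b}(R')_f.$$

Any $h\notin J_b$ is a unit of $(R'/J_b)_f$ near $P$, because $\height P/J_b=1$. It then acts bijectively on all $J_b$-torsion $R'_f$-modules. So, for such modules, what holds near $J_b$ also holds near $P$. By this remark and Lemma 3.3, we may assume that
\begin{enumerate}[\upshape (a)]\setcounter{enumi}{2}
\item $\RG_{J_b}(R')_f=F_b[1-n]$ and $\Ass F_b=\{J_b\}$;
\item each $Y^j_b$ is a finite direct sum of copies of $F_b$;
\item each $X^j$ and each $\delta^j(Y^j_b)$ is a finite direct sum of copies of $E$.
\end{enumerate}
Since $\Rad(J_b+fR')=P$, there is a triangle
\begin{equation}\label{tri}
E[-n]\longrightarrow\RG_{J_b}(R')\longrightarrow F_b[1-n]\longrightarrow E[1-n].
\end{equation}
Denote its connecting map by $\rho_b\colon F_b\to E$.

Step 2. {\it The effect of $\rho_b$ on Tor.}

Apply Lemma 3.2, at $P$ and at each $J_b$, to the dual of a finite free resolution of $M$. After shrinking, we have natural identifications
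$$\Tor_a(M,E)=\Hom(N_a,E),\qquad\Tor_a(M,F_b)=\Hom(N_a,F_b).$$
Let $N_{ab}$ be the image of $N_a$ in its localization at $J_b$. By (c), $\Hom(N_a,F_b)=\Hom(N_{ab},F_b)$. We claim that, near $P$,
\begin{equation}\label{image}
\operatorname{Im}\Tor_a(M,\rho_b)=\Hom(N_{ab},E)\subseteq\Hom(N_a,E).
\end{equation}

By \eqref{tri}, the cokernel of $\Hom(N_{ab},F_b)\to\Hom(N_{ab},E)$ embeds in $H^n(\RG_{J_b}\RHom(N_{ab},R'))$. The latter has a finite filtration by subquotients of the modules
$$H^{n-e}_{J_b}\big(\Ext^e(N_{ab},R')\big),\qquad0\leq e\leq n.$$
We have $\dim\Ext^e(N_{ab},R')_P\leq n-e$. A prime $\q\subseteq P$ of height $e$ in the support of this Ext module is associated to $N_{ab}$. So it is associated to $N_a$ and contained in $J_b$. By (b) and the Lichtenbaum--Hartshorne theorem, the displayed modules vanish at $P$. By Lemma 3.1(ii) they vanish near $P$. We shrink once more, so that \eqref{image} holds.

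Step 3. {\it Completion along $P$.}

Let $\Lambda$ be the $P$-adic completion of $R'$. It is flat over $R'$, and $\Lambda/P\Lambda=R'/P$. We extend scalars to $\Lambda$, again without changing notation.

For an ideal $\mathfrak a$ of a Noetherian ring $S$, the complex $\RHom(\RG_{\mathfrak a}S,\RG_{\mathfrak a}S)$ is the $\mathfrak a$-adic completion of $S$, placed in degree zero. Hence $E$ and $F_b$ have no higher self-extensions, $\End E=\Lambda$, and $\End F_b$ is the $J_b$-adic completion of $\Lambda_f$. Also $\RHom(F_b,F_{b'})=0$ for $b\neq b'$, since $J_b$ and $J_{b'}$ are comaximal in $\Lambda_f$.

As $f$ acts bijectively on $F_b$ and $\Lambda$ is $f$-adically complete, we have
$$\RHom(F_b,\RG_{J_b}\Lambda)=\RHom(F_b,\Lambda)=0.$$
By \eqref{tri}, composition with $\rho_b$ is therefore an isomorphism
\begin{equation}\label{lift}
\RHom(F_b,F_b)\cong\RHom(F_b,E).
\end{equation}
In particular $\Ext^e(F_b,E)=0$ for $e>0$. It follows from (d), (e) and these vanishings that both $C_f[-1]$ and $\RG_{(f)}C$ are direct sums of their shifted cohomology modules, and that $\delta=\bigoplus_j\delta^j[-j]$.

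Fix $j$ and $b$, and write $\delta^j(Y^j_b)\cong E^w$. By \eqref{lift}, the restriction of $\delta^j$ to $Y^j_b$ factors uniquely as
\begin{equation}\label{factor}
Y^j_b\xrightarrow{\ \varphi\ }F_b^w\xrightarrow{\ \rho_b\ }E^w\hookrightarrow X^j,
\end{equation}
and the last map is given by a matrix over $\Lambda$.

Step 4. {\it Near $P$, the map $\varphi$ is a split surjection.}

Write the completion of $\Lambda_P$ as $k_0[[z_1,\dots,z_n]]$. Let $K$ be an algebraic closure of $k_0$ and put $A=K[[z_1,\dots,z_n]]$. This ring is faithfully flat over $\Lambda_P$. We denote base change to $A$ by a bar, and we let $D$ be the ring of $K$-linear differential operators of $A$, in any characteristic.

By (a), the radical of $J_bA$ is a prime $\mathfrak j$. Indeed, the completed curve stays irreducible over each finite extension $k_1$ of $k_0$, and a finite local algebra over the henselian field $\bigcup k_1((f))$ stays local over its completion $K((f))$. Thus $\overline F_b=H^{n-1}_{\mathfrak j}(A_{\mathfrak j})$.

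The socle of this $A_{\mathfrak j}$-module has length one. Since $K$ is perfect, the Jacobian criterion provides divided power derivatives with respect to a regular system of parameters of $A_{\mathfrak j}$, and the socle generates $\overline F_b$ under them. Hence $\overline F_b$ is a simple $D_f$-module.

The modules $\overline Y^j_b$, $\overline X^j$, $\overline F_b$, $\overline E$ and the maps $\overline\delta^j$, $\overline\rho_b$ can be computed from \v Cech complexes over $A$. So they are $D$-modules and $D$-linear maps. By \cite{Ly1,Ly3}, $\overline F_b$ has finite length over $D$, the $D$-module $\overline E$ is simple with $\End_D\overline E=K$, and every $D$-module supported at the closed point is a direct sum of copies of $\overline E$. The proof of \eqref{lift} applies over $A$, so the division algebra $\End_D\overline F_b$ embeds in $\Hom_D(\overline F_b,\overline E)$. This space is finite dimensional over the algebraically closed field $K$. Hence $\End_D\overline F_b=K$.

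After composing $\overline\varphi$ with an element of $\mathrm{GL}_w(A)$, we may assume that the surjection $\overline\rho_b\overline\varphi\colon\overline Y^j_b\to\overline E^w$ is $D$-linear. Then $\overline\varphi$ is $D$-linear as well. For if $\theta\in D$, then by induction on the order of $\theta$ the commutator $[\theta,\overline\varphi]$ is $A$-linear. Its composite with $\overline\rho_b$ is zero, so it is zero by \eqref{lift} over $A$.

The image of $\overline\varphi$ is thus a submodule of the semisimple $D_f$-module $\overline F_b^w$. If it were proper, it would be killed by a nonzero linear form with coefficients in $K$. The same form would then kill the image of $\overline\rho_b\overline\varphi$, which is all of $\overline E^w$. This is impossible. So $\overline\varphi$ is surjective. By Kashiwara's lemma at $\mathfrak j$, its kernel is an injective $A_{\mathfrak j}$-module, and so $\overline\varphi$ splits $A$-linearly. In particular it is surjective on the annihilators of $J_b$.

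By (d), $\varphi$ is a matrix over the $J_b$-adic completion of $\Lambda_f$. It acts on the annihilators of $J_b$ through its reduction modulo $J_b$, and $(0:_{F_b}J_b)$ is an invertible $(\Lambda/J_b\Lambda)_f$-module. By faithful flatness, the reduced matrix becomes surjective after inverting some $g\notin P$. The matrix $\varphi$ then has a right inverse over the $J_b$-adic completion of $\Lambda_{fg}$, which acts on $(F_b)_g$. This completes Step 4.

Step 5. {\it Conclusion.}

By \eqref{coker} and Step 3, $\Gamma_{(f)}(L)\otimes_R\Lambda$ is the direct sum over $j$ of the cokernels of the maps $\Tor_{j-i}(M,\delta^j)$. Put $a=j-i$. By Step 4, \eqref{factor} and \eqref{image}, near $P$ such a cokernel is the cokernel of a map
$$\bigoplus_b\Hom(N_{ab},E)^{w_b}\longrightarrow\Hom(N_a,E)^{v}$$
composed of the natural inclusions and matrices over $\Lambda$. This map is $\Hom(\psi,E)$ for a homomorphism $\psi\colon N_a^v\to\bigoplus_bN_{ab}^{w_b}$ of finitely generated $\Lambda$-modules. By Lemma 3.2 its cokernel is $\Hom(\operatorname{Ker}\psi,E)$ near $P$.

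So, near $P$, the module $\Gamma_{(f)}(L)\otimes_R\Lambda$ embeds in a finite direct sum of copies of $E$. It is therefore Artinian at $P$, and it has no associated prime other than $P$ in a neighbourhood of $P$.

Both conclusions descend to $R$. The first does so by faithful flatness. For the second, note that $R/P\to\Lambda/P\Lambda$ is \'etale. So a nonempty open subset of $\V(P\Lambda)$ maps onto a nonempty open subset of $\V(P)$, and each of its points lying over an associated prime of $\Gamma_{(f)}(L)$ is associated to $\Gamma_{(f)}(L)\otimes_R\Lambda$.
\end{proof}

We now deduce our second theorem.

\begin{thm}
Let $R$ be a regular local ring containing a field, $i\geq2$, $s=s_i(I,R)$, and let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\upshape (i)]
\item Only finitely many associated primes of $H^i_I(M)$ have dimension at least $s-2$.
\item If $Q$ is a prime of dimension at least $s-1$, then $H^i_I(M)_Q$ has finite dimensional socle.
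\end{enumerate}
\end{thm}
\begin{proof}
Complete $R$ and extend a coefficient field to its algebraic closure. This is a flat local extension whose closed fibre is a field. It preserves $s$, and the extension of any prime of $R$ has a minimal prime of the same dimension. We may therefore assume that Proposition 3.4 applies, and (ii) follows at once.

Suppose that the set $\Sigma$ of associated primes of dimension at least $s-2$ is infinite. Choose a prime $P$ which is maximal subject to $\Sigma\cap\V(P)$ being infinite. Then $\dim R/P\geq s-1$. Let $g\notin P$ be given by Proposition 3.4. Infinitely many members of $\Sigma$ contain $P+gR$, so infinitely many contain one of its minimal primes. This contradicts the choice of $P$.
\end{proof}

For example, suppose that $I$ is generated up to radical by $c\geq1$ elements locally at every prime of dimension at least $4$. Then $s_i(I,R)\leq3$ for $i>c$. Hence $\Ass_RH^i_I(M)$ is finite for all $i>c$ and all finitely generated $M$.

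We close with the characterization announced in the introduction.

\begin{cor}
Let $R$ be a regular complete local ring containing a field. Then $\mathscr A_i(R)=\{I:s_i(I,R)\leq3\}$ for each $i\geq2$. Consequently $\mathscr A_2(R)\subseteq\mathscr A_3(R)\subseteq\cdots$, and
$$\bigcap_{i\geq0}\mathscr A_i(R)=\{I:\Rad(I)=fR\cap J\text{ with }f\in R\text{ and }\dim R/J\leq3\}.$$
\end{cor}
\begin{proof}
If $s_i(I,R)\geq4$, then $I\notin\mathscr A_i(R)$ by Theorem 2.6. If $s_i(I,R)\leq3$, then by Theorem 3.5 each $H^i_I(M)$ has only finitely many associated primes of positive dimension, so $I\in\mathscr A_i(R)$. The inclusions follow, since $s_i(I,R)$ is non-increasing in $i$. In particular the intersection equals $\mathscr A_2(R)$.

If $\Rad(I)=fR\cap J$, then $H^j_I(R)$ is supported in $\V(J)$ for all $j\geq2$, so $s_2(I,R)\leq\dim R/J$. Conversely, let $s_2(I,R)\leq3$. A minimal prime of $I$ of height $h\geq2$ lies in $\Supp H^h_I(R)$, so it has dimension at most $3$. Let $J$ be the intersection of these primes. The remaining minimal primes of $I$ have height at most one, and their intersection is principal because $R$ is factorial.
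\end{proof}

\end{document}
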